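\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Equivariant intersection $K$-theory and the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\begin{abstract}
We construct equivariant intersection $K$-theory for complex varieties with an action of a connected reductive group. We prove the decomposition theorem in equivariant topological $K$-theory for every proper equivariant map from a smooth quasi-projective variety. The coefficient ring is the rational representation ring, localized, but not completed, at any finite set of neat conjugacy classes. For tori, we show that neatness is necessary.

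For semismall maps, we also prove the decomposition theorem in equivariant higher algebraic $K$-theory. The main step lifts the projectors of the ordinary decomposition theorem to equivariant $K$-theory, by replacing the logarithm in the Riemann--Roch theorem with a rational function.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition theorem \cite{BBD} writes the cohomology of a smooth variety $X$, proper over $S$, as a sum of intersection cohomology groups of subvarieties of $S$. Its equivariant form \cite{BL} is a basic tool in geometric representation theory. Many algebras which act on equivariant cohomology have $q$-deformations which act on equivariant $K$-theory, and one would like to have the same tool there. But $K$-theory has no perverse $t$-structure, so it is not clear what the summands should be.

P\u adurariu \cite{P} defined intersection $K$-theory using the associated graded of the codimension filtration, and conjectured a decomposition theorem for semismall maps. In \cite[Subsection 1.6]{P} he asked for a construction on $K$-theory itself, with the aim of an equivariant theory which applies to Uhlenbeck spaces. We construct an equivariant theory, and we find the values of the equivariant parameters at which the decomposition theorem holds.

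\subsection{Neat elements}
Let $G$ be a connected reductive group over $\C$. After passing to a finite cover, we assume that its derived group is simply connected. Let $T$ be a maximal torus, with character group $M$ and Weyl group $W$. Put $R=\Q[M]$ and $R(G)=R^W$.

Following Borel \cite[Section 17]{Bo}, call $t\in T$ \emph{neat} if no character takes on $t$ a value which is a root of unity different from $1$. Thus $q\in\Gm$ is neat if $q=1$ or $q$ is not a root of unity. The same definition applies to a prime of $R$, using the values of characters in its residue field. A prime of $R(G)$ is neat if the primes of $R$ above it are neat.

Fix a finite set $\Sigma$ of neat primes of $R(G)$ which contains the augmentation ideal. A subscript $\Sigma$ denotes localization at the complement of the union of these primes. So $R(G)_\Sigma$ consists of the rational class functions on $G$ which are regular at $\Sigma$.

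\subsection{The decomposition theorem in equivariant $K$-theory}
Let $S$ be a $G$-scheme. A \emph{source} over $S$ is a proper equivariant map $f:X\to S$ with $X$ smooth and quasi-projective. By the decomposition theorem,
\begin{equation}\label{bbd}
Rf_*\Q_X\cong\bigoplus_a IC(V_a,L_a)[-n_a].
\end{equation}
Here $L_a$ is an irreducible local system on an open subset of the closed subvariety $V_a$, and $IC(V_a,L_a)$ extends $L_a$ placed in degree zero. We call the pairs $(V,L)$ which occur in this way \emph{geometric}. By the equivariant Chow lemma and equivariant resolution, $(V,\Q)$ is geometric for every $G$-variety $V$. Let $K_G^\bullet(X)$ be the $\mathbb{Z}/2$-graded rational equivariant topological $K$-theory of $X$.

\begin{thm}\label{main}
To every geometric pair $(V,L)$ one can attach a finitely generated $\mathbb{Z}/2$-graded $R(G)_\Sigma$-module $IK^\bullet_G(V,L)_\Sigma$, well defined up to isomorphism, with the following properties.

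(a) For every source $f:X\to S$, with decomposition \eqref{bbd},
\[K^\bullet_G(X)_\Sigma\cong\bigoplus_a IK_G^{\bullet-n_a}(V_a,L_a)_\Sigma.\]
The projectors are $K$-theory classes on $X\times_SX$. Over an invariant open set $U\subset S$ they restrict to projectors giving the decomposition for $f^{-1}(U)\to U$. In particular, the $a$th projector vanishes away from $V_a$.

(b) The module $IK^\bullet_G(V)_\Sigma:=IK^\bullet_G(V,\Q)_\Sigma$ is a direct summand of $K^\bullet_G(X)_\Sigma$ for every quasi-projective equivariant resolution $X\to V$. It is all of $K^\bullet_G(X)_\Sigma$ if the resolution is small.

(c) The completion of $IK^i_G(V,L)_\Sigma$ at the augmentation ideal is isomorphic to $\prod_{j\equiv i\ (2)}IH^j_G(V,L)$.
\end{thm}

Grouping the summands in (a) by perverse degree gives a perverse filtration on $K_G^\bullet(X)_\Sigma$ itself, which depends on the choice of projectors. The next result shows that the hypothesis on $\Sigma$ is the right one.

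\begin{thm}\label{sharp}
Let $G=T$ be a torus.

(a) Suppose that we add to $\Sigma$ a prime which is not neat. Then there is an equivariant resolution of a surface for which no projectors as in Theorem \ref{main}(a) exist.

(b) If $T=\Gm$, then the projectors in Theorem \ref{main}(a) can be chosen with coefficients in $\Q[q^{\pm1}]\left[[n]_q^{-1}:n\geq 2\right]$, where $[n]_q=1+q+\cdots+q^{n-1}$.
\end{thm}

\subsection{The decomposition theorem for semismall maps}
A source with $X$ connected is \emph{semismall} if $\dim X\times_SX=\dim X$. We do not require it to be surjective. Let $K^G_\bullet(X)$ be the rational equivariant higher algebraic $K$-theory of $X$.

\begin{thm}\label{ss}
Consider finitely many semismall sources over $S$. There are graded $R(G)_\Sigma$-modules $IK^G_\bullet(V,L)_\Sigma$, one for each pair $(V,L)$ which occurs, such that for each of these sources
\[K^G_\bullet(X)_\Sigma\cong\bigoplus_a IK^G_\bullet(V_a,L_a)_\Sigma.\]
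The projectors are $R(G)_\Sigma$-linear combinations of classes of equivariant coherent sheaves on $X\times_SX$. In topological $K$-theory they induce the decomposition of Theorem \ref{main}.
\end{thm}

This is an equivariant version, without associated graded, of the statement in \cite[Conjecture 1.3]{P}. We do not compare our summands with the groups defined there. For trivial $G$, Theorem \ref{ss} follows from the work of de Cataldo--Migliorini \cite{dCM} and the Riemann--Roch theorem. Both Theorems \ref{main} and \ref{ss} come from a general lifting theorem, Theorem \ref{lift}. In algebraic $K$-theory, it says that \emph{every} decomposition of the ordinary Chow motive of $X$ over $S$ lifts to a decomposition of $K^G_\bullet(X)_\Sigma$.

\subsection{Algebraic logarithms}
The Riemann--Roch theorem turns an equivariant cycle into a $K$-theory class whose coefficients involve the functions $\log\chi$, for $\chi\in M$. For this reason it holds only after completion. However, a given finite set of cycles uses only finitely many properties of the logarithm. These properties are linear equations over $R$, together with some non-vanishing conditions. At a neat point they have a formal solution, so they have a solution in rational functions. We use such a solution in place of the logarithm. The resulting classes satisfy the required identities on every fixed locus, and hence satisfy them up to nilpotents.

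\subsection{Earlier work}
After completion at the augmentation ideal, Theorem \ref{main}(a) follows from \cite{AS} and \cite{BL}. The completions of algebraic $K$-theory were described by Edidin--Graham \cite{EG2}, \cite{EG3}. Formal or analytic logarithms are used to compare multiplicative and additive theories by Lusztig \cite{L}, by Rosu and Knutson \cite{Ro}, following Grojnowski, and by Gautam--Toledano Laredo \cite{GTL}. Restriction of convolution algebras to fixed loci is the method of Kazhdan--Lusztig \cite{KL} and Chriss--Ginzburg \cite{CG}. Roots of unity are exceptional in their classification of simple modules as well.

McNamara and Hone--Williamson obtain a canonical summand of a resolution from the Krull--Schmidt theorem, and Hone--Williamson use this to propose a non-equivariant intersection $K$-theory; see \cite{HW}. Their coefficients are fields, complete local rings, or ring spectra with a similar finiteness property. The ring $R(G)_\Sigma$ is not henselian for $G\neq1$, and the main problem for us is the existence of the projectors. There are other constructions for certain stratified varieties \cite{E} and for good moduli spaces \cite{P2}.

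\subsection{What is not proved}
In algebraic K-theory, we obtain a decomposition only when the relative Chow motive decomposes. For general maps this is the conjecture of Corti--Hanamura \cite{CH}, which contains the Chow--K\"unneth conjecture, and we do not prove it. The modules in Theorem \ref{ss} are shown to be independent of all choices only under a finiteness hypothesis, see Section \ref{5}. We do not know whether Theorem \ref{sharp}(b) has an analogue in higher rank.

\subsection{Outline of the paper}
Section \ref{2} collects facts about convolution algebras. Section \ref{3} constructs algebraic logarithms and proves the lifting theorem. Section \ref{4} defines intersection $K$-theory and proves Theorems \ref{main} and \ref{sharp}. Section \ref{5} treats semismall maps.

\section{Preliminary material}\label{2}

\subsection{Notations and conventions}\label{conv}
Schemes are separated and of finite type over $\C$, and all coefficients are rational. The components of a source may have different dimensions, so a disjoint union of sources is a source. Idempotents $x,x'$ of a ring are \emph{equivalent} if $x=ab$ and $x'=ba$ for some $a,b$. We write $I$ for the augmentation ideal of a representation ring.

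For a prime $\p$ of $R$, let $\kappa(\p)$ be its residue field, and let $\chi(\p)\in\kappa(\p)$ be the value of $\chi\in M$. Put
\[M_\p=\{\chi\in M:\chi(\p)=1\},\qquad T_\p=\bigcap_{\chi\in M_\p}\ker\chi.\]
Then $\p$ is neat if and only if $M/M_\p$ is torsion free, that is, $T_\p$ is a torus. Equivalently, $\p$ contains no element $[n]_\chi$. So a prime contained in a neat prime is neat. The ring $R_\Sigma=R\otimes_{R(G)}R(G)_\Sigma$ is semilocal and noetherian, and all its primes are neat.

For a field $\kappa\supset\Q$ and $\xi\in\Hom(M,\kappa)$, let $T_\xi$ be the subtorus on which all characters in $\ker\xi$ are trivial.

A finite set $\Xi\subset M$ \emph{controls} a smooth $T$-scheme $Y$ if the following holds at every $y\in Y$. The stabilizer $T_y$ is an intersection of kernels of elements of $\Xi$, and each weight of $T_y$ on the tangent space at $y$ is the restriction of an element of $\Xi$. Such a set exists if $Y$ is quasi-projective: embed $Y$ in the projectivization of a representation \cite{Su}, and take all ratios of its weights.

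\subsection{Convolution algebras}
We treat two theories together. Let $Z$ be a closed invariant subset of a smooth quasi-projective $G$-scheme $Y$.
\begin{itemize}
\item In the \emph{algebraic theory}, $K^G(Z)$ is the Grothendieck group of equivariant coherent sheaves, and $A^G_k(Z)$ is the equivariant Chow group of dimension $k$.
\item In the \emph{topological theory}, $K^G(Z)=K^0_G(Y,Y\setminus Z)$, defined using a maximal compact subgroup, and $A^G_k(Z)$ is the equivariant Borel--Moore homology in degree $2k$.
\end{itemize}
Put $A^G(Z)=\bigoplus_kA^G_k(Z)$. We omit a trivial group from the notation.

Fix a source $f:X\to S$ and let $Z=X\times_SX$, with projections $p_1,p_2$. Then $K^G(Z)$ and $A^G(Z)$ are algebras under convolution, and $K^G(Z)$ acts on the $K$-theory of $X$ in all degrees. The algebra $A^G(Z)$ is graded: for components $X',X''$ of $X$, a class in $A^G_k(X'\times_SX'')$ has degree $\dim X'-k$. The degrees are bounded below. We use the following standard facts.

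(i) Let $\tau_Z$ be the Riemann--Roch map of \cite{BFM}, \cite[Chapter 18]{F}. Then $x\mapsto p_2^*\Td(X)^{-1}\cap\tau_Z(x)$ is an algebra isomorphism $K(Z)\cong A(Z)$; see \cite[Section 5.11]{CG}. Composing it with the map which forgets the action gives a homomorphism
\[\rho:K^G(Z)_\Sigma\to A(Z).\]

(ii) The ring $R$ is finite free over $R(G)$, and $K^T(Z)=R\otimes_{R(G)}K^G(Z)$. Hence $K^G(Z)=K^T(Z)^W$. See \cite{M} and \cite[Section 1]{KL}.

(iii) In the topological theory, $K^T(Z)$ and $A^T(Z)$ are finitely generated over $R$ and $\mathrm{Sym}\,M_\Q$ respectively. There is an isomorphism of graded algebras \cite[Section 8.6]{CG}
\[A(Z)\cong\bigoplus_n\Hom\left(Rf_*\Q_X,Rf_*\Q_X[2n]\right).\]

\begin{prop}\label{forget}
A power of the kernel of $K^T(Z)\to K(Z)$ is contained in $I\cdot K^T(Z)$. A power of the kernel of $A^T(Z)\to A(Z)$ is contained in $M_\Q\cdot A^T(Z)$. In particular, elements of degree zero in the second kernel are nilpotent.
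\end{prop}

\begin{proof}
We use induction on the rank. Write $T=T'\times\Gm$, and let $\chi$ be the second projection. The localization sequence for $Z\times\{0\}\subset Z\times\mathbb{A}^1$ gives an exact sequence
\[K^T(Z)\xrightarrow{1-\chi}K^T(Z)\to K^{T'}(Z).\]
Let $B$ be the image of the last map, let $I'$ be the augmentation ideal of $T'$, and let $J$ be the first kernel in the statement. By induction, for every $k$ some power of $J$ maps into $B\cap I'^kK^{T'}(Z)$. For large $k$ this is contained in $I'B$. Indeed, $B=K^{T'}(Z)$ in the algebraic theory, and the Artin--Rees lemma applies in the topological theory. This proves the first claim. The second has the same proof. The third follows because the degrees are bounded below.
\end{proof}

\subsection{Restriction to fixed loci}
Let $\p$ be a neat prime of $R$ and let $H=T_\p$. For a smooth $T$-scheme $Y$, write $N_Y$ for the normal bundle of $Y^H$. By the localization theorem \cite{Se}, \cite{T}, pushforward along $i:Z^H\to Z$ is an isomorphism after localizing at $\p$, and $\Lambda_{-1}N_X^\vee$ becomes invertible. As in \cite[Section 5.11]{CG}, the map $x\mapsto p_2^*\Lambda_{-1}N_X^\vee\cdot i_*^{-1}x$ is an algebra isomorphism
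\begin{equation}\label{loc}
K^T(Z)_\p\cong K^T(Z^H)_\p\cong\left(K^{T/H}(Z^H)\otimes R(H)\right)_\p.
\end{equation}
The second isomorphism uses a splitting $T\cong T/H\times H$. Put
\[B_H=K^{T/H}(Z^H)\big/I\cdot K^{T/H}(Z^H).\]
Then $K^T(Z)\otimes_R\kappa(\p)\cong B_H\otimes\kappa(\p)$. Using (i) for $X^H$, we obtain an algebra homomorphism
\[\ev_\p:K^T(Z)_\p\to A(Z^H)\otimes\kappa(\p).\]

Similarly, let $\xi\in\Hom(M,\kappa)$ and $H=T_\xi$. The map $i_*:A^T(Z^H)\to A^T(Z)$ is an isomorphism after inverting the characters which are non-trivial on $H$. Indeed, $Z\setminus Z^H$ has a finite stratification such that on each stratum one of these characters is the weight of an invertible function; compare \cite{EG1}. Apply $i_*^{-1}$, multiply by the Euler class of $p_2^*N_X$, restrict the action to $H$, and evaluate at $\xi$. This is an algebra homomorphism
\[\ev_\xi:A^T(Z)\to A(Z^H)\otimes\kappa.\]

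We need formulas for these maps. Let $\pi:Y\to Z$ be proper and equivariant, with $Y$ smooth, and put $\pi_2=p_2\pi$. A $T$-bundle $E$ on $Y$ splits over $Y^H$ into weight bundles. A \emph{root} of $E$ is a pair $(\chi,z)$, where $z$ is a Chern root of a weight bundle and $\chi\in M$ extends its weight. Write $\ch_\p$ for restriction to $Y^H$, followed by evaluation at $\p$ and the Chern character. Thus $\ch_\p(E)=\sum\chi(\p)e^z$. With products over the roots of $N_Y$, put
\[\theta_\p(Y)=\frac{\Td(Y^H)}{\prod\left(1-\chi(\p)^{-1}e^{-z}\right)},\qquad\theta_\xi(Y)=\frac{1}{\prod\left(\xi(\chi)+z\right)}.\]
Let $u\in K^T(Y)_\p$, and let $c$ be a cohomology class pulled back from a variety with trivial action, with $c=1$ in the algebraic theory. The self-intersection formula on $Y$ and the Riemann--Roch theorem give
\begin{align}
\ev_\p(\pi_*u)&=\pi_*\left(\ch_\p(u)\,\frac{\theta_\p(Y)}{\pi_2^*\theta_\p(X)}\cap[Y^{T_\p}]\right),\label{evK}\\
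\ev_\xi\left(\pi_*(c\cap[Y])\right)&=\pi_*\left(c\,\frac{\theta_\xi(Y)}{\pi_2^*\theta_\xi(X)}\cap[Y^{T_\xi}]\right).\label{evA}
\end{align}

The next statement does not require finite generation.

\begin{prop}\label{nil}
Let $x\in K^T(Z)_\Sigma$. If $\ev_\p(x)=0$ for all primes $\p$ of $R_\Sigma$, then $x$ is nilpotent.
\end{prop}

\begin{proof}
The annihilators of the powers of $x$ in $R_\Sigma$ form an increasing chain. Choose $n$ such that $\mathfrak{a}=\mathrm{Ann}(x^n)$ is the largest of them. Suppose that $x^n\neq0$, and let $\p$ be a minimal prime over $\mathfrak{a}$. Then $\p^kx^n=0$ in $K^T(Z)_\p$ for some $k$. By \eqref{loc} and Proposition \ref{forget} for $T/T_\p$, we have $x^m\in\p K^T(Z)_\p$ for some $m$. Hence $x^{mk+n}=0$ in $K^T(Z)_\p$. This contradicts $\mathrm{Ann}(x^{mk+n})=\mathfrak{a}\subset\p$.
\end{proof}

\subsection{Pure classes}
In the algebraic theory, we call every class in $A(Z)$ \emph{pure}. In the topological theory, $A_k(Z)$ has a mixed Hodge structure of weights at least $-2k$, and the pure classes are the elements of $\bigoplus_kW_{-2k}A_k(Z)$.

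\begin{prop}\label{pure}
(a) Every pure class in $A_k(Z)$ is a linear combination of classes $\pi_*(\varphi^*\gamma\cap[Y])$ of dimension $k$. Here $Y$ is a smooth quasi-projective $T$-variety, $\pi:Y\to Z$ is proper and equivariant, $\varphi:Y\to F$ is a $T$-invariant map to a smooth projective variety, and $\gamma\in H^{\mathrm{even}}(F)$ is homogeneous. In the algebraic theory we can take $\gamma=1$.

(b) In the topological theory, the pure classes form a graded subalgebra which surjects onto $A(Z)/\rad A(Z)$.
\end{prop}

\begin{proof}
(a) Chow groups are spanned by classes of $T$-invariant subvarieties \cite[Section 2]{Br}, and we resolve these equivariantly.

In the topological theory, take a $T$-equivariant projective compactification $\overline Z$. Let $\widetilde Z\to\overline Z$ be an equivariant resolution of its components. By \cite[Proposition 8.2.5]{D}, the image of $H_{2k}(\widetilde Z)$ is $W_{-2k}H_{2k}(\overline Z)$. This surjects onto $W_{-2k}A_k(Z)$, because $H_{2k-1}(\overline Z\setminus Z)$ has weights greater than $-2k$.

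By \cite{BB}, $\widetilde Z$ has a filtration by closed subsets whose successive differences $C_j$ are affine space bundles over the fixed components $F_j$. Let $\Gamma_j$ be an equivariant resolution of the closure of the graph of $C_j\to F_j$ in $\widetilde Z\times F_j$, and let $\varphi:\Gamma_j\to F_j$ be the projection. The classes $\varphi^*\gamma\cap[\Gamma_j]$ push forward to the closure of $C_j$, and their restrictions span the Borel--Moore homology of $C_j$. So, as $j$ varies, they span the homology of $\widetilde Z$. Take for $Y$ the preimage of $Z$ in $\Gamma_j$.

(b) Twist $A_k(Z)$ by $\Q(-k)$. Then all weights are non-negative, convolution is a morphism of mixed Hodge structures, and the pure classes form $W_0$. Deligne's bigrading of $A(Z)_\C$ is multiplicative, so its part of positive weight is a nilpotent ideal complementary to $W_0$. This proves the claim over $\C$, and therefore over $\Q$.
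\end{proof}

\section{Lifting projectors to equivariant $K$-theory}\label{3}

\subsection{The lifting theorem}
The following holds in both theories.

\begin{thm}\label{lift}
The image of $\rho:K^G(Z)_\Sigma\to A(Z)$ contains all pure classes. Let $e_1,\dots,e_m\in A(Z)$ be orthogonal pure idempotents of degree zero with sum $1$. Then there are orthogonal idempotents $x_1,\dots,x_m\in K^G(Z)_\Sigma$ with sum $1$ such that:

(a) $\rho(x_i)=e_i$;

(b) if $e_i=ab$ and $e_j=ba$ for homogeneous pure classes $a,b$, then $x_i$ and $x_j$ are equivalent;

(c) if $e_i$ vanishes over an invariant open subset of $S$, then so does $x_i$.
\end{thm}

We need two preliminary results.

\subsection{Construction of algebraic logarithms}

\begin{prop}\label{log}
Let $\Xi\subset M$ be a finite $W$-stable set and let $N\geq1$. There exist a $W$-equivariant homomorphism $\lambda:M\to(R_\Sigma,+)$ and a polynomial $h\in R_\Sigma[y]$ such that, for every $\chi\in\Xi$, the element $h(\chi)$ is a unit and
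\begin{equation}\label{L}
\left(1-\chi^{-1}e^{-z}\right)h(\chi e^z)=\lambda(\chi)+z\quad\text{in }R_\Sigma[z]/(z^{N+1}).
\end{equation}
\end{prop}

\begin{proof}
Let $P(y)=\prod_{\chi\in\Xi}(y-\chi)^{N+1}$, and consider polynomials $h$ of degree less than $\deg P$. Then \eqref{L} is a finite system of inhomogeneous linear equations over $R_\Sigma$. The unknowns are the coefficients of $h$ and the values of $\lambda$ on a basis of $M$.

We first choose the residues of $\lambda$. Let $\p$ be a maximal ideal of $R_\Sigma$, with stabilizer $W_\p$. The lattice $M/M_\p$ embeds equivariantly in $\kappa(\p)^\times$. So $W_\p$ acts semilinearly on $\Hom(M/M_\p,\kappa(\p))$ through its image in $\mathrm{Aut}\,\kappa(\p)$. By Galois descent, the invariant vectors are Zariski dense. Since $M/M_\p$ is torsion free, we can choose an invariant vector $\xi_\p$ with
\[\xi_\p(\chi)\neq0\quad\text{for all }\chi\in\Xi\setminus M_\p.\]
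Do this for one $\p$ in each $W$-orbit, and extend to a $W$-invariant family $(\xi_\p)$.

Next, we solve the system over the completion $\widehat R_\p$. Write $M=M_\p\times M'$, and lift $\xi_\p$ to a homomorphism $\widetilde\xi:M'\to\widehat R_\p$. For $\chi_0\in M_\p$ and $\chi'\in M'$, put
\[\lambda(\chi_0\chi')=\log\chi_0+\widetilde\xi(\chi').\]
The series converges because $\chi_0-1\in\p$. Distinct elements of $M'$ have distinct values at $\p$. Hence $\widehat R_\p[y]/(P)$ is a product of complete local rings $D_{\chi'}$, indexed by the image of $\Xi$ in $M'$, and $y/\chi'-1$ lies in the maximal ideal of $D_{\chi'}$. Define $h$ by its components
\[h=\frac{\widetilde\xi(\chi')+\log(y/\chi')}{1-y^{-1}}\in D_{\chi'}.\]
For $\chi'\neq1$ the denominator is a unit. For $\chi'=1$ the expression means the power series $\log y/(1-y^{-1})$ in $y-1$. If $\chi=\chi_0\chi'\in\Xi$, the substitution $y=\chi e^z$ defines a continuous homomorphism $D_{\chi'}\to\widehat R_\p[z]/(z^{N+1})$. It sends $\log(y/\chi')$ to $\log\chi_0+z$. So \eqref{L} holds.

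The ring $\prod_\p\widehat R_\p$ is the completion of the semilocal ring $R_\Sigma$, and is faithfully flat over it. Thus the system has a solution over $R_\Sigma$. By flatness, the solutions of the homogeneous system over the completion are spanned by those over $R_\Sigma$. Hence some solution over $R_\Sigma$ is congruent to the formal solution modulo every maximal ideal.

The group $W$ acts on the affine space of solutions, and we average our solution over $W$. Now $\lambda$ is equivariant, and its residues are still $\xi_\p$. If $\chi\in\Xi\setminus M_\p$, the constant term of \eqref{L} shows that $h(\chi)\not\equiv0$ modulo $\p$. If $\chi\in\Xi\cap M_\p$, the coefficient of $z$ shows that $h(\chi)\equiv1$ modulo $\p$. So $h(\chi)$ is a unit.
\end{proof}

\subsection{From cycles to $K$-theory}
Let $(\lambda,h)$ be as in Proposition \ref{log}. For any prime $\p$ of $R_\Sigma$, let $\lambda_\p\in\Hom(M,\kappa(\p))$ be the reduction of $\lambda$. For $\chi\in\Xi$, the element $\lambda(\chi)$ is a unit multiple of $1-\chi^{-1}$. So $\lambda_\p(\chi)=0$ if and only if $\chi(\p)=1$. It follows that
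\begin{equation}\label{fixed}
Y^{T_\p}=Y^{T_{\lambda_\p}}\quad\text{if }\Xi\text{ controls }Y.
\end{equation}

Assume that $\Xi$ controls $X$ and generates $M$. We say that a pair $(x,\alpha)\in K^T(Z)_\Sigma\times A^T(Z)$ is \emph{matched} if
\[\ev_\p(x)=\ev_{\lambda_\p}(\alpha)\quad\text{for all primes }\p\text{ of }R_\Sigma.\]
By \eqref{fixed}, both sides lie in the same algebra. Matched pairs form a $\Q$-subalgebra of the product. Since $\lambda_I=0$, the condition at $\p=I$ says that $x$ and $\alpha$ have the same image in $A(Z)$.

\begin{prop}\label{transfer}
Let $a_1,\dots,a_r\in A(Z)$ be homogeneous pure classes. If $\Xi$ and $N$ are large enough, there are $W$-invariant matched pairs $(x_j,\alpha_j)$ such that $\alpha_j$ is a homogeneous lift of $a_j$.
\end{prop}

\begin{proof}
Write the $a_j$ as in Proposition \ref{pure}(a). Choose $\Xi$ which controls $X$ and the finitely many varieties $Y$ which appear, and choose $N$ larger than their dimensions. Each expression $\alpha=\pi_*(\varphi^*\gamma\cap[Y])$ defines a homogeneous class in $A^T(Z)$. We construct a class matched with it.

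The values $h(\chi)$ are units, so $h$ is invertible modulo $\prod_{\chi\in\Xi}(y-\chi)^N$. Let $g\in R_\Sigma[y]$ be an inverse. For a $T$-bundle $E$ of rank $s$, express $h(y_1)\cdots h(y_s)$ in the elementary symmetric functions, and substitute the classes $\Lambda^kE$ for them. This defines a $K$-theory class $h(E)$ with coefficients in $R_\Sigma$. Define $g(E)$ in the same way. Put
\[u=\varphi^*\ch^{-1}(\gamma)\cdot g(TY)\cdot\pi_2^*h(TX),\qquad x=\pi_*u,\]
where $TY$ and $TX$ are the tangent bundles.

Fix $\p$ and put $\xi=\lambda_\p$. By \eqref{fixed}, $T_\p$ and $T_\xi$ have the same fixed locus in $Y$. Over this locus, split $TY$ under the torus generated by $T_\p$ and $T_\xi$. Since $\Xi$ controls $Y$, we can write its roots as $(\chi,z)$ with $\chi\in\Xi$. Reduce \eqref{L} modulo $\p$. Modulo $z^N$, we obtain
\[h(\chi(\p)e^z)=\begin{cases}\dfrac{z}{1-e^{-z}}&\text{if }\chi(\p)=1,\\[3mm]\dfrac{\xi(\chi)+z}{1-\chi(\p)^{-1}e^{-z}}&\text{if }\chi(\p)\neq1.\end{cases}\]
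The first case gives the roots tangent to the fixed locus, and the second gives the normal roots. Therefore
\[\ch_\p\left(h(TY)\right)=\frac{\theta_\p(Y)}{\theta_\xi(Y)},\qquad\ch_\p\left(g(TY)\right)=\frac{\theta_\xi(Y)}{\theta_\p(Y)}.\]
The same formulas hold for $X$. Substituting them in \eqref{evK} gives \eqref{evA}, so $(x,\alpha)$ is matched.

Taking linear combinations, we obtain matched pairs above the $a_j$. An element of the normalizer of $T$ which represents $w$ carries $X^{T_\p}$ to $X^{T_{w\p}}$. Since $\lambda$ is equivariant, it carries matched pairs to matched pairs. It acts trivially on $A(Z)$, because $G$ is a connected linear group. We can therefore average over $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
The first claim follows from Proposition \ref{transfer}, since $K^T(Z)_\Sigma^W=K^G(Z)_\Sigma$.

For each pair $(i,j)$ as in (b), choose such classes with $a\in e_iA(Z)e_j$ and $b\in e_jA(Z)e_i$. Apply Proposition \ref{transfer} to these classes and to the $e_i$. Let $C^n$ be the space of $W$-invariant matched pairs $(x,\alpha)$ with $\alpha$ of degree $n$. Then $C^nC^{n'}\subset C^{n+n'}$, and $C^0$ is a ring.

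The kernel of $C^0\to A(Z)$ is a nil ideal. Indeed, let $(x,\alpha)$ be in the kernel. By Proposition \ref{forget}, $\alpha^k=0$ for some $k$. Then $\ev_\p(x^k)=0$ for all $\p$, and $x$ is nilpotent by Proposition \ref{nil}.

Finite systems of orthogonal idempotents lift modulo a nil ideal. So the $e_i$ lift to orthogonal idempotents $\widetilde e_i=(x_i,\alpha_i)\in C^0$ with sum $1$. This gives (a).

For (b), lift $a$ and $b$ to $\widetilde a\in\widetilde e_iC^n\widetilde e_j$ and $\widetilde b\in\widetilde e_jC^{-n}\widetilde e_i$. The elements $\widetilde a\widetilde b-\widetilde e_i$ and $\widetilde b\widetilde a-\widetilde e_j$ are nilpotent. Hence $\widetilde a\widetilde b$ and $\widetilde b\widetilde a$ are units of $\widetilde e_iC^0\widetilde e_i$ and $\widetilde e_jC^0\widetilde e_j$, and $x_i$ is equivalent to $x_j$.

For (c), note that $\widetilde e_i$ restricts to a matched pair over the open set. By the argument above, this restriction is nilpotent. It is also idempotent, so it is zero.
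\end{proof}

\section{Intersection $K$-theory}\label{4}

\subsection{Definition of intersection $K$-theory}
We first show that a projector is determined, up to equivalence, by its non-equivariant image. Neatness is used here for a second time.

\begin{prop}\label{unique}
Assume that $K^G(Z)$ is finitely generated over $R(G)$, as it always is in the topological theory. Let $x,x'\in K^G(Z)_\Sigma$ be idempotents. If $\rho(x)$ and $\rho(x')$ are equivalent in $A(Z)$, then $x$ and $x'$ are equivalent.
\end{prop}

\begin{proof}
In a finite algebra over a semilocal ring, equivalence of idempotents can be checked on the fibers at the maximal ideals, by Nakayama's lemma. By the Noether--Deuring theorem, it can be checked after extending the residue fields. So it suffices to show that $x$ and $x'$ are equivalent in $K^T(Z)\otimes_R\kappa(\p)$ for each prime $\p$ of $R_\Sigma$.

The map $K^T(Z)/I\cdot K^T(Z)\to A(Z)/\rad A(Z)$ is surjective by Theorem \ref{lift} and Proposition \ref{pure}(b). Its kernel is nilpotent by Proposition \ref{forget}. Hence $x$ and $x'$ are equivalent modulo $I$, and therefore in the localization $K^T(Z)_I$.

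Now take any $\p$, put $H=T_\p$, and let $\eta$ be the kernel of $R\to R(H)$. Since $H$ is a torus, $\eta$ is a prime, and it is contained in both $I$ and $\p$. Thus $x$ and $x'$ are equivalent over $\kappa(\eta)$. The ring $O=R_\p/\eta R_\p$ is a local domain with fraction field $\kappa(\eta)$. By \eqref{loc},
\[K^T(Z)\otimes_RO\cong B_H\otimes O,\]
and $B_H$ is finite dimensional over $\Q$.

Let $\overline B=B_H/\rad B_H$. The modules $(\overline B\otimes O)x$ and $(\overline B\otimes O)x'$ are free over $O$. Each element of $\overline B$ has the same trace on both, because the trace can be computed over $\kappa(\eta)$. Their fibers over $\kappa(\p)$ are semisimple modules with the same character in characteristic zero, so they are isomorphic. Thus $x$ and $x'$ are equivalent in $\overline B\otimes\kappa(\p)$, and hence in $B_H\otimes\kappa(\p)$.
\end{proof}

For the rest of this section we use the topological theory. The projectors of \eqref{bbd} are idempotents of degree zero in $A(Z)$. By Proposition \ref{pure}(b), the pure classes of degree zero surject onto the semisimple quotient of $\mathrm{End}(Rf_*\Q_X)$. After a simultaneous conjugation, we may therefore assume that these projectors are pure.

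Let $(V,L)$ be a geometric pair. Choose a source $X$ and a pure projector $e$ onto a summand $IC(V,L)[-n]$ of $Rf_*\Q_X$. By Theorem \ref{lift}, there is an idempotent $x$ with $\rho(x)=e$. Define
\begin{equation}\label{def}
IK_G^\bullet(V,L)_\Sigma:=x\cdot K_G^{\bullet+n}(X)_\Sigma.
\end{equation}

\begin{prop}\label{indep}
Up to isomorphism, the module \eqref{def} depends only on the $G$-variety $V$ and on $L$.
\end{prop}

\begin{proof}
Let $(X',e',n',x')$ be another choice, over a scheme $S'\supset V$. After gluing $S$ and $S'$ along $V$, we may assume that $S=S'$.

If $n-n'$ is even, then $e$ and $e'$ are equivalent in the algebra $A(Z)$ of the source $X\sqcup X'$, by (iii). By Proposition \ref{unique}, so are $x$ and $x'$. The classes which give the equivalence induce inverse isomorphisms between the two modules.

If $n-n'$ is odd, let $E$ be an elliptic curve with trivial action. Let $\varepsilon\in K(E\times E)$ be a projector of $K^\bullet(E)$ onto a line in $K^1(E)$. Its Chern character lies in $H^1(E)\otimes H^1(E)$. Replace $(X,x)$ by $(X\times E,x\boxtimes\varepsilon)$. This increases $n$ by one, and it does not change \eqref{def}, by the K\"unneth formula.
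\end{proof}

\subsection{The decomposition theorem and the cycle map}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Apply Theorem \ref{lift} to the pure projectors of \eqref{bbd}, and use Proposition \ref{indep} to identify the summands. The map $\rho$ commutes with restriction to $U$. So the restricted idempotents lift the projectors for $f^{-1}(U)\to U$. Those with $V_a\cap U=\emptyset$ vanish by Theorem \ref{lift}(c).

(b) The complex $IC(V,\Q)$ occurs in \eqref{bbd}, with no shift, for every resolution. For a small resolution it is the only summand.

(c) Let $X,e,x,n$ be as in \eqref{def}. By \cite{AS}, the map $u\mapsto\ch(u)\Td(X)$ identifies the completion of $K_G^\bullet(X)$ with $\prod_jH^j_G(X)$. Let $\widehat A$ be the product of the graded pieces of $A^G(Z)=A^T(Z)^W$. By the equivariant Riemann--Roch theorem, $x$ acts on the completion through an idempotent $\widehat x\in\widehat A$ which lifts $e$.

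The proof of Theorem \ref{lift} also gives an idempotent $\alpha\in A^G(Z)$ of degree zero which lifts $e$. It is an endomorphism of $Rf_*\Q_X$ in the equivariant derived category \cite{BL}. Its image has underlying complex $IC(V,L)[-n]$. As $G$ is connected, this image is the shifted equivariant intersection complex. So $\alpha$ cuts out $IH_G^{j-n}(V,L)$ in $H^j_G(X)$.

The element $v=\alpha\widehat x+(1-\alpha)(1-\widehat x)$ maps to $1\in A(Z)$. By Proposition \ref{forget}, $v-1$ is topologically nilpotent, so $v$ is a unit. Since $v\widehat x=\alpha v$, the images of $\widehat x$ and $\alpha$ are isomorphic.
\end{proof}

\subsection{Roots of unity}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) A prime $\p$ which is not neat contains $[n]_\chi$ for some $\chi\in M$ and $n\geq2$. Let $T$ act on $\C^2$ with weights $\chi$ and $1$. Let $X$ be the total space of $\mathcal{O}(-n)$ on $\mathbb{P}^1$, and let $f:X\to S$ contract the zero section to a point $o$. Then
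\[Rf_*\Q_X\cong\Q_S\oplus\Q_o[-2],\qquad K_T^0(X)=R[y]/\left((y-1)(y-\chi)\right),\]
where $y=[\mathcal{O}(-1)]$. The kernel of restriction to $f^{-1}(S\setminus o)$ is generated by
\[y^n-1=[n]_\chi\,(y-1),\]
so it is contained in $\p K^0_T(X)$.

The projector for the summand at $o$ would vanish over $S\setminus o$. Its image would be a direct summand of the free module $K_T^0(X)_\Sigma$, contained in this kernel. So the image would have rank zero at $\p$, and hence be zero, since $R_\Sigma$ is a domain. But it must have rank one at $I$.

(b) Let $R^\circ$ be the ring in the statement, and put $R'=R^\circ[(q-1)^{-1}]$ and $k=\Q(q)$. The sequence
\[0\to R^\circ\to R_I\oplus R'\to k\to0\]
is exact and has flat terms. So an element of $K^T(Z)\otimes_RR^\circ$ is a pair of elements, over $R_I$ and over $R'$, which agree over $k$. By the localization theorem, $K^T(Z)\otimes_RR'\cong B\otimes R'$, where $B=K(Z^T)$ is finite dimensional.

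Let $x_a\in K^T(Z)_I$ be the projectors for $\Sigma=\{I\}$. Division algebras over $\Q$ remain division algebras over $k$. Hence there are orthogonal idempotents $b_a\in B$ with sum $1$, and a unit $v\in B\otimes k$, such that $x_a=vb_av^{-1}$ over $k$.

Use the $b_a$ to write elements of $B\otimes k$ as block matrices. Consider products $u_+u_-c$, where $u_+$ and $u_-$ are upper and lower unitriangular, and $c$ is an invertible block diagonal matrix. They form a non-empty Zariski open subset of $B\otimes k$, so they are dense in the $(q-1)$-adic topology. They remain dense if we require $u_\pm\in B\otimes R'$, because $R'$ is dense in $k$. Thus we can write $v=v_1u_+u_-c$, with $u_\pm\in B\otimes R'$ and with $v_1$ as close to $1$ as we wish.

The image of $K^T(Z)_I$ in $B\otimes k$ is a lattice. So we may assume that $v_1$ comes from a unit of $K^T(Z)_I$ congruent to $1$ modulo $q-1$. The idempotents $v_1^{-1}x_av_1$ over $R_I$ and $(u_+u_-)b_a(u_+u_-)^{-1}$ over $R'$ agree over $k$. They glue to orthogonal idempotents over $R^\circ$ with sum $1$ and with the same images in $A(Z)$ as the $x_a$. By Proposition \ref{indep}, they give the decomposition of Theorem \ref{main}(a) for every $\Sigma$.
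\end{proof}

\subsection{Uhlenbeck spaces}
Let $G_0$ be simple and simply connected, and let $\mathcal{U}^d$ be the Uhlenbeck space of framed $G_0$-instantons of charge $d$ on the plane. The group $G=G_0\times\Gm^2$ acts on it. Theorem \ref{main} defines $IK^\bullet_G(\mathcal{U}^d)_\Sigma$ in every type, with no need for a semismall resolution. Its completion is that of the equivariant intersection cohomology studied by Braverman--Finkelberg--Nakajima \cite{BFN}. In type $A$ the Gieseker resolution is semismall, and Theorem \ref{ss} gives an algebraic version. We do not construct an action of the deformed $W$-algebra.

\section{The decomposition theorem for semismall maps}\label{5}

We now use the algebraic theory.

\begin{proof}[Proof of Theorem \ref{ss}]
Let $f_j:X_j\to S$ be the sources and let $d_j=\dim X_j$. Put $X=\bigsqcup_jX_j$ and $Z=X\times_SX$. Stratify $S$ so that every $f_j$ has constant fiber dimension over each stratum. Over a stratum of dimension $s$, the fibers of $f_j$ have dimension at most $(d_j-s)/2$. Therefore
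\[\dim X_i\times_SX_j\leq(d_i+d_j)/2.\]
As in \cite{dCM} and \cite[Section 8.9]{CG}, the cycle map is then an algebra isomorphism
\[\bigoplus_{i,j}CH_{(d_i+d_j)/2}(X_i\times_SX_j)\cong\mathrm{End}\Big(\bigoplus_jRf_{j*}\Q_{X_j}[d_j]\Big).\]
Indeed, both sides have the irreducible components of the indicated dimensions as a basis. The terms with $d_i+d_j$ odd are zero.

Decompose each perverse sheaf $Rf_{j*}\Q_{X_j}[d_j]$ into simple summands. The projectors are orthogonal idempotents of degree zero in $A(Z)$, with sum $1$. An isomorphism between two simple summands, and its inverse, are given by homogeneous classes in $A(Z)$.

By Theorem \ref{lift}, the projectors lift to orthogonal idempotents in $K^G(Z)_\Sigma$, and the lifts which belong to the same pair $(V,L)$ are equivalent. We can choose the lifts for $f_j$ to have sum $[\mathcal{O}_{\Delta_{X_j}}]$. Indeed, $([\mathcal{O}_{\Delta_{X_j}}],[\Delta_{X_j}])$ is an idempotent of the ring $C^0$ in the proof of that theorem, and we lift inside its corner ring.

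Define $IK^G_\bullet(V,L)_\Sigma$ to be the image in $K^G_\bullet(X)_\Sigma$ of one of the idempotents which belong to $(V,L)$. This gives the stated decompositions. The map from algebraic to topological $K$-theory commutes with convolution and with $\rho$. So these idempotents map to lifts of the topological projectors, and Proposition \ref{indep} identifies their images with the modules \eqref{def}.
\end{proof}

Suppose that $K^G(Z)$ is finitely generated over $R(G)$. This holds, for example, for the Springer resolution with the action which includes dilations, where $K^G(Z)$ is the affine Hecke algebra \cite{CG}. Then Proposition \ref{unique} shows that the modules $IK^G_\bullet(V,L)_\Sigma$ do not depend on the algebraic logarithm or on the lifts.

\end{document}
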